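\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{hypP}{Hypothesis P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\wv}{\lfloor v\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal Fluid Approximation in Transport Theory]{Optimal Fluid Approximation in Transport Theory\\ without a Scaling Hypothesis}
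\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouin and Mouhot derived the diffusive and fractional diffusive limits of linear kinetic equations from three hypotheses on the collision operator and a fourth one on an unknown eigenfunction. We remove the fourth hypothesis for every equation that preserves positivity. For equilibria of finite mass we approximate the kinetic semigroup by a scalar one, in strong norm, uniformly in time, for ill-prepared data and at the optimal rate. The diffusive limit then always holds, including in the critical case, and we give a necessary and sufficient condition for the fractional limit. Counterexamples show that neither this condition nor positivity can be dropped. We also treat all admissible equilibria of infinite mass, and L\'evy-Fokker-Planck operators of every order. The main tool is a bounded fluid mode, obtained from a resolvent instead of an eigenvalue problem.
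\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Transport theory describes particles that move freely between interactions with a fixed background. Their density $f(t,x,v)\ge0$ on $\R^d\times\R^d$ solves
\begin{equation}\label{eq:kin}
\partial_tf+v\cdot\nabla_xf=\cL f,
\end{equation}
where $\cL$ acts on $v$ and has an equilibrium $\cM$. The standard examples are the \emph{scattering}, \emph{Fokker-Planck} and \emph{L\'evy-Fokker-Planck} operators
\[
\cM\int_{\R^d}\mathsf b(\cdot,v')f(v')\dd v'-\nu f,\qquad \nabla_v\cdot\Big(\cM\nabla_v\frac f\cM\Big),\qquad \Delta_v^sf+\nabla_v\cdot(Uf).
\]
Here $\Delta^s=-(-\Delta)^s$ has kernel $C_{d,s}|v-v'|^{-d-2s}$, and $U$ is the smooth radial field for which $\cL\cM=0$. At large scales one expects $f\approx r(t,x)\cM(v)$, where $r$ solves a heat equation, which is fractional if the tail of $\cM$ is heavy enough.

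Bouin and Mouhot \cite[Theorem 1.4]{BM} proved this for an abstract class of operators. They use Hypotheses \ref{h1}--\ref{h3} below, and a fourth hypothesis which prescribes pointwise bounds, moments and a rescaled limit for an eigenfunction, the \emph{fluid mode}. They obtain convergence for well-prepared data, in mean square on bounded time intervals and in a negative Sobolev norm in $x$. Our aim is to find out what is true without the fourth hypothesis, and at which rate.

Set $h=f/\cM$ and $Lh=\cM^{-1}\cL(\cM h)$. Lebesgue spaces in $v$ refer to the measure $\cM\dd v$ unless another weight is shown. We write $\la g,h\ra=\int g\bar h\cM$, $\wv=(1+|v|^2)^{1/2}$, $\|h\|_l=\|\wv^{l/2}h\|_{L^2}$ and $\|h\|=\|h\|_0$. Given $\alpha,\beta$ with $\alpha+\beta>0$, let
\[
w=\wv^{-\beta},\qquad \cM_\beta=w\cM,\qquad \cP h=\int h\,\cM_\beta,\qquad \cV(h)=\|h-\cP h\|_{-\beta}^2 .
\]

\begin{hypothesis}[Equilibria]\label{h1}
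Either $\cM=c_{\alpha,\beta}\wv^{-d-\alpha}$, or $\cM$ is smooth, positive, radial and rapidly decaying ($\alpha=+\infty$). It is normalised by $\int\cM_\beta=1$.
\end{hypothesis}

\begin{hypothesis}[Weighted coercivity]\label{h2}
The operator $L$ generates a contraction semigroup on $L^2$, commutes with rotations (with $v\mapsto-v$ if $d=1$), and $L1=L^*1=0$. There is $\lambda>0$ such that $-\Re\la Lh,h\ra\ge\lambda\cV(h)$ on its domain.
\end{hypothesis}

We add the requirement that $f$ remains a density. It holds for the three examples, but it is not among the listed hypotheses of \cite{BM}.

\begin{hypP}[Positivity]
The semigroup $e^{tL}$ preserves nonnegative functions.
\end{hypP}

We read $L1=L^*1=0$ as saying that $e^{tL}$ and $e^{tL^*}$ conserve $\int h\cM$. They are then contractions on every $L^p$. We denote by $\cD(L)$ and $\cD(L^*)$ the domains in $L^1$. Fix a smooth radial $\chi$ with $1_{B_1}\le\chi\le1_{B_2}$. For $\sigma\in\mathbb S^{d-1}$ let $v_\sigma=v\cdot\sigma$, $\chi_R=\chi(\cdot/R)$ and $\tilde\chi_R=v_\sigma\wv^\beta\chi_R$.

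\begin{hypothesis}[Collisions at large velocities]\label{h3}
If $\alpha\le2+\beta$, then for $R\ge1$ the functions $\chi_R,\tilde\chi_R$ belong to $\cD(L)$, and
\[
\|L\chi_R\|_\beta\lesssim R^{-\frac{\alpha+\beta}2},\qquad \|L\tilde\chi_R\|_\beta\lesssim\ell_R,\qquad
\ell_R^2:=\begin{cases}R^{2+\beta-\alpha}&\text{if }\alpha<2+\beta,\\ \ln(1+R)&\text{if }\alpha=2+\beta.\end{cases}
\]
When $\alpha>0$, this may be assumed for $L^*$ instead of $L$. Nothing is assumed if $\alpha>2+\beta$.
\end{hypothesis}

\emph{Hypotheses \ref{h1}, \ref{h2}, \ref{h3} and P are in force unless stated otherwise.} When $\alpha>2+\beta$ we only use the upper bound $\cM\lesssim\wv^{-d-\alpha}$, and Hypothesis \ref{h2} persists when $\beta$ is increased. The cases $\alpha=+\infty$ and $\beta\le-1$ thus reduce to $\beta>-1$ and $3+2\beta<\alpha<\infty$, without changing the sign of $\beta$. So we assume $\alpha<\infty$ and $\beta>-1$, and define
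\[
q=\frac{\alpha+\beta}{1+\beta},\qquad \zeta=\min(q,2),\qquad R_\eta=\eta^{-\frac1{1+\beta}},\qquad
\Theta(\eta)=\begin{cases}\eta^\zeta&\text{if }\alpha\ne2+\beta,\\ \eta^2|\ln\eta|&\text{if }\alpha=2+\beta.\end{cases}
\]
When $\alpha>0$, let $m=\int\cM$ and $\Pi h=m^{-1}\la h,1\ra$. The rate of the fluid approximation will be
\[
\cE(\eta)=\begin{cases}
\Theta(\eta)^{1/2}&\text{if }\beta\le0,\\
\eta^{\min(1,\frac\alpha{2+2\beta})}&\text{if }\beta>0,\ \alpha\ne2+2\beta,\\
\eta|\ln\eta|^{1/2}&\text{if }\beta>0,\ \alpha=2+2\beta.
\end{cases}
\]

Let $\xi=\eta\sigma$ be the Fourier variable of $x$, with $\eta>0$, and let $V=\xi\cdot v$. The first lemma specifies what we mean by the solution of \eqref{eq:kin}.

\begin{lemma}[The kinetic semigroup]\label{lem:S}
The semigroups generated by $L-iV1_{B_n}$ converge weakly as $n\to\infty$ to a strongly continuous contraction semigroup $S_\xi(t)=e^{tL_\xi}$ on $L^2$. For $z>0$ and $f\in L^2$, the function $u=(z-L_\xi^*)^{-1}f$ has the following properties.
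\begin{itemize}
\item[(a)] $|u|\le(z-L^*)^{-1}|f|$. In particular $S_\xi^*(t)$ contracts the $L^\infty$ norm.
\item[(b)] $-\Re\la L_\xi^*u,u\ra\ge\lambda\cV(u)$.
\item[(c)] Let $f$ be bounded. Then $\la(z+iV-L)g,u\ra=\la g,f\ra$ for all $g\in\cD(L)$ with $Vg\in L^1$. If $\alpha>1$, then $u\in\cD(L^*)$ and $L^*_\xi u=L^*u+iVu$.
\end{itemize}
The same holds after exchanging $(L,L_\xi,V)$ with $(L^*,L_\xi^*,-V)$.
\end{lemma}

We replace the eigenfunction of \cite{BM} by the solution of an equation which obeys the maximum principle. If $\alpha>0$, set $k=1/m$ and $z=\Lambda(z)=0$. If $\alpha\le0$, set $k=w$, take $z>0$ small, and let $\Lambda(z)=z|\ln z|$ for $\alpha=0$ and $\Lambda(z)=z^{1+\alpha/\beta}$ for $\alpha<0$.

\begin{lemma}[The bounded fluid mode]\label{lem:mode}
There is $\eta_0>0$ such that for $\eta\le\eta_0$ there is a smallest $\mu=\mu(z,\eta)>0$ for which
\begin{equation}\label{eq:mode}
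(z-L_\xi^*)\phi=\mu k(2-\phi),\qquad \la\phi,k\ra=1
\end{equation}
has a solution. It satisfies
\begin{equation}\label{eq:modeb}
|\phi|\le2,\qquad z\|\phi\|^2+\lambda\cV(\phi)\le\mu,\qquad \mu\asymp\Theta(\eta)+\Lambda(z).
\end{equation}
If $\alpha>0$, let $\omega(\eta)=\mu/m$ and $\psi=2\omega(\omega-L_\xi)^{-1}1$. Then $\Pi\psi=1$, $|\psi|\le2$, $\lambda\cV(\psi)\le\mu$, and
\begin{equation}\label{eq:size}
\|\phi-1\|+\|\psi-1\|\lesssim\cE(\eta).
\end{equation}
\end{lemma}

We call $\omega$ the \emph{fluid symbol}. We extend $\omega$, $\Theta$ and $\cE$ by constants for $\eta\ge\eta_0$.

\begin{lemma}[Scaling of the fluid symbol]\label{lem:symb}
If $\alpha>2+\beta$, then $\omega(\eta)=\kappa\eta^2(1+O(\eta^{\min(1,q-2)}))$, with an extra factor $|\ln\eta|$ in the error if $q=3$. Here $\kappa=\Pi(v_\sigma F)>0$ with $-L^*F=v_\sigma$. If $\alpha=2+\beta$, then
\[
\big|\eta^{-2}\omega(\eta)-\eta'^{-2}\omega(\eta')\big|\lesssim1+|\ln(\eta/\eta')|\qquad(\eta,\eta'\le\eta_0).
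\]
\end{lemma}

If $\beta>0$, set $\|g\|_*=\|g\|_{L^\infty}$ and $a=\alpha/(2\beta)$. If $\beta\le0$, set $\|g\|_*=\|g\|$ and take $a$ as large as desired. Operator norms are those of $L^2$.

\begin{theorem}[Uniform fluid approximation]\label{thm:main}
Let $\alpha>0$ and $N\ge0$. For all $\xi\neq0$ and $t\ge0$, with $\omega=\omega(\eta)$,
\begin{gather}
\|\Pi S_\xi(t)-e^{-t\omega}\Pi\|+\|S_\xi(t)\Pi-e^{-t\omega}\Pi\|\lesssim\cE(\eta),\qquad
\|\Pi S_\xi(t)\Pi-e^{-t\omega}\Pi\|\lesssim\cE(\eta)^2,\label{eq:main1}\\
\|S_\xi(t)g-e^{-t\omega}\Pi g\|\lesssim\Big[\frac{\cE(\eta)}{(1+t\Theta(\eta))^N}+\frac1{(1+t)^a}\Big]\|g\|_* .\label{eq:main2}
\end{gather}
\end{theorem}

Given a time scale $\theta(\eps)\to0$ and $\kappa>0$, let $h_\eps$ and $r$ solve
\[
\theta(\eps)\partial_th_\eps+\eps v\cdot\nabla_xh_\eps=Lh_\eps,\quad h_\eps(0)=h_0,\qquad\qquad \partial_tr=\kappa\Delta_x^{\zeta/2}r,\quad r(0)=\Pi h_0 .
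\]

\begin{theorem}[Fluid limit and self-similarity]\label{thm:limit}
Let $\alpha>0$, $t_0>0$ and $H_0(\xi)=\|\hat h_0(\xi,\cdot)\|_*$.
\begin{itemize}
\item[(i)] One has $\sup_{t\ge t_0}\|h_\eps(t)-r(t)\|_{L^2_{x,v}}\to0$ for every $h_0\in L^2_{x,v}$ provided that
\begin{equation}\label{eq:crit}
\omega(\eps\rho)/\theta(\eps)\to\kappa\rho^\zeta\quad\text{for every }\rho>0.
\end{equation}
Conversely, \eqref{eq:crit} holds as soon as $h_\eps\to r$ in $L^2([0,1];H_x^{-\zeta}L^2_v(\cM_\beta))$ for one datum $h_0=h_0(x)\in L^2_x$ with $\hat h_0\ne0$ a.e.
\item[(ii)] Suppose $\omega(\eta)=\kappa\eta^\zeta(1+O(\eta^\gamma))$ with $\gamma>0$, which is automatic if $\alpha>2+\beta$. Then, with $\theta(\eps)=\eps^\zeta$,
\[
\sup_{t\ge t_0}\|h_\eps(t)-r(t)\|_{L^2_{x,v}}\lesssim\big(\cE(\eps)+\eps^\gamma\big)\|H_0\|_{L^2},
\]
and for $t\ge1$ the unscaled solution satisfies
\begin{equation}\label{eq:ss}
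\|h(t)-r(t)\|_{L^2_{x,v}}\lesssim\Big[t^{-\frac d{2\zeta}}\big(\cE(t^{-1/\zeta})+t^{-\gamma/\zeta}\big)+t^{-a}\Big]\|H_0\|_{L^2\cap L^\infty}.
\end{equation}
\item[(iii)] If $\alpha=2+\beta$, then \eqref{eq:crit} always holds with $\theta(\eps)=\omega(\eps)\asymp\eps^2|\ln\eps|$ and $\kappa=1$. For $t\ge t_0$, $\|h_\eps(t)-r(t)\|_{L^2_{x,v}}\lesssim|\ln\eps|^{-1}\ln(2+t)\|H_0\|_{L^2}$.
\end{itemize}
\end{theorem}

By (i), whenever $\alpha>0$ and the conclusion of \cite[Theorem 1.4]{BM} holds for a positive semigroup, it holds strongly, uniformly in $t\ge t_0$ and for all data in $L^2_{x,v}$.

We turn to the rest of the range $\alpha+\beta>0$. Let $m_R=\int_{B_R}\cM$ and $\Pi_Rg=m_R^{-1}\la g,1_{B_R}\ra$.

\begin{theorem}[Infinite mass]\label{thm:inf}
Let $\eta$ and $z$ be small.
\begin{itemize}
\item[(i)] If $\alpha=0$, take $z=\Theta(\eta)/|\ln\eta|$ and $\omega(\eta):=\mu(z,\eta)/m_{R_\eta}-z$. Then $\omega\asymp z$, and for all $T\ge1/\Theta(\eta)$
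\[
\frac1T\int_0^T\big\|S_\xi(t)g-e^{-t\omega}\Pi_{R_\eta}g\big\|_{-\beta}^2\dd t\lesssim\frac{\ln|\ln\eta|}{|\ln\eta|^2}\,\|g\|^2 .
\]
\item[(ii)] If $-\beta<\alpha\le0$, then $\big\|\mu(z-L_\xi)^{-1}g-\la g,1\ra\big\|_{-\beta}\lesssim\mu^{1/2}\|g\|_\beta$, where $\mu=\mu(z,\eta)$.
\end{itemize}
\end{theorem}

In (i), the typical datum $g=1_{B_{R_\eta}}$ has $\|g\|^2\asymp|\ln\eta|$. To interpret (ii), let $\alpha<0$, $\theta=\eps^{\beta/(1+\beta)}$, $\|\hat h_0(\xi)\|_\beta<\infty$ and $\rho_0=\la h_0,1\ra$. For $p>0$ we get, in $L^2(\cM_\beta)$,
\[
\eps^{\frac\alpha{1+\beta}}\int_0^\infty e^{-pt}\hat h_\eps(t,\xi)\dd t=\frac{\hat\rho_0(\xi)}{\Psi_\eps(p,\xi)}+O(\eps^{\zeta/2}),\qquad
\Psi_\eps(p,\xi):=\frac{\mu(\theta p,\eps|\xi|)}{\eps^\zeta}\asymp p^{1+\frac\alpha\beta}+|\xi|^\zeta .
\]
The macroscopic equation is therefore nonlocal in time. No other time scale or normalisation gives a fractional diffusion equation for such data when $\hat\rho_0(\xi)\ne0$. Indeed, for any $\theta\to0$ and $p\ge1$ one has $\mu(\theta p,\eps|\xi|)\lesssim p^{1+\alpha/\beta}\mu(\theta,\eps|\xi|)$ for small $\eps$, whereas the symbol of an equation of first order in time grows linearly in $p$. For these data, and in the abstract setting, this answers negatively question (2) after \cite[Corollary 1.7]{BM}. One relaxation model was computed in \cite[Section 9.5]{BM}.

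\begin{proposition}[Optimality]\label{prop:opt}\leavevmode
\begin{itemize}
\item[(i)] For each admissible $(\alpha,\beta)$ with $\alpha>0$ there is an operator such that, for small $\eta$,
\[
\sup_{t\ge0}\big(\|\Pi S_\xi(t)(1-\Pi)\|+\|(1-\Pi)S_\xi(t)\Pi\|\big)\gtrsim\cE(\eta).
\]
If $\beta\ge0$ and $\alpha<2+\beta$, this holds for every operator.
\item[(ii)] If $0<\alpha<2+\beta$, there is a scattering operator which satisfies all our hypotheses and for which \eqref{eq:crit} fails for every choice of $\theta$ and $\kappa$.
\item[(iii)] If $d=1$, $\beta>0$ and $0<\alpha<2+\beta$, there is an operator which satisfies Hypotheses \ref{h1}--\ref{h3}, but not P, such that $\sup_t\|S_\xi(t)1-e^{-t\omega(\eta)}\|\not\to0$ as $\eta\to0$ for every function $0\le\omega\lesssim\Theta$.
\end{itemize}
\end{proposition}

For the concrete models, only the range $\alpha<2+\beta$ still requires a computation.

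\begin{corollary}[Scattering and Fokker-Planck equations]\label{cor:1}
Let $L$ be either the Fokker-Planck operator, with $\beta=2$ and $\alpha>-2$, or a scattering operator with $\mathsf b\ge0$ which satisfies Hypothesis \ref{h2} and
\begin{equation}\label{eq:scat}
\nu(v)=\la\mathsf b(v,\cdot),1\ra=\la\mathsf b(\cdot,v),1\ra\asymp w(v),\qquad\|\mathsf b(v,\cdot)\|_\beta+\|\mathsf b(\cdot,v)\|_\beta\lesssim w(v),
\end{equation}
with $\nu/w\to\nu_0$ at infinity. Then all our hypotheses hold. With $\Psi$ given by \eqref{eq:PsiS} or \eqref{eq:PsiFP},
\[
\omega\sim\frac{\Psi(0,\sigma)}m\eta^\zeta\ \ (0<\alpha<2+\beta),\qquad
\omega\sim\frac{\Psi(0,\sigma)}{m_{R_\eta}}\eta^\zeta\ \ (\alpha=0),\qquad
\Psi_\eps\to\Psi\ \ (\alpha<0).
\]
For the Fokker-Planck operator with $0<\alpha<4$, Theorem \ref{thm:limit}(ii) gives the rate $\eps^{\min(\frac\alpha6,\frac{4-\alpha}3)}$.
\end{corollary}

For $\alpha\le8/3$ this rate matches the lower bound of Proposition \ref{prop:opt}(i). We do not claim that the exponents $\gamma$ in the expansions of $\omega$ are optimal.

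\begin{corollary}[L\'evy-Fokker-Planck equation]\label{cor:2}
For every $s\in(0,1)$ and $\alpha\in(0,\infty)$, the L\'evy-Fokker-Planck operator satisfies all our hypotheses with $\beta=2s-\alpha$. The limit is diffusive if $\alpha\ge1+s$. If $\alpha<1+s$, then \eqref{eq:crit} holds with $\theta=\eps^\zeta$ and
\[
\zeta=\frac{2s}{1+\beta},\qquad\kappa=\frac{C_{d,s}}{(1+\beta)C_{d,\zeta/2}}\big((1+\beta)u_0\big)^{-\zeta},\qquad u_0=\frac{C_{d,s}}{2s}\int_{\R^d}\wv^{-d-\alpha}\dd v .
\]
\end{corollary}

This removes the restrictions $s>1/2$ and $\alpha>s$ of \cite[Corollary 1.7]{BM}, and answers question (1) asked there.

Let us compare with other earlier work. Fractional limits for scattering operators go back to \cite{MMM,JKO,Me}. The Fokker-Planck equation was treated spectrally in \cite{LP} for $d=1$, and by probabilistic methods in \cite{FT}, which includes equilibria of infinite mass. Dechicha \cite{D}, extending joint work with Puel, obtains weak convergence for general finite-mass equilibria, including non-symmetric ones, which we do not consider. Non-Markovian limits for jump processes appear in \cite{JK}. L\'evy noise is treated in \cite{CeMT} with linear friction, and in \cite{KP} with nonlinear friction and $d=1$. The method of \cite{BM} is extended to several conservation laws in \cite{BKM}, and decay rates for the three models are proved in \cite{BDL}.

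The closest recent work is by Ca\~nizo, Mischler and Tassi \cite{CMT}. They prove uniform-in-time limits and self-similar behaviour for three operators with explicit representation formulas, and they leave open the problem of doing so under structural assumptions. Estimate \eqref{eq:ss} does this in the weighted $L^2$ norm when $\beta\le0$ or $\alpha\zeta>\beta d$. For the BGK operator with Gaussian equilibrium it gives the relative rate $t^{-1/2}$ that they expect, where they obtain $t^{-1/3}$. On the other hand \cite{CMT} covers a range of $L^p$ norms, and \cite{BM} allows prepared data whose norm grows as $\eps\to0$. We do not pursue these two directions.

Testing the equation against a fluid mode, and estimating the mode with $\chi_R$ and $\tilde\chi_R$, are ideas of \cite{BM}. What is new here is the bounded mode \eqref{eq:mode}, a weak-type estimate for it, and an identity which compares the symbol at two frequencies.

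Section \ref{s:conv} deduces Theorems \ref{thm:main} and \ref{thm:limit} from the lemmas, which are proved in Sections \ref{s:mode} and \ref{s:symb}. Section \ref{s:inf} treats infinite mass. Sections \ref{s:scat}--\ref{s:lfp} deal with the three models, and Section \ref{s:opt} with optimality.

\subsection*{Conventions}
The words \emph{even} and \emph{odd} refer to a symmetry of $L$ that maps $\sigma$ to $-\sigma$. We write the abstract proofs with Hypothesis \ref{h3} for $L$. When $\alpha>0$ they estimate both $S_\xi$ and $S_\xi^*$, so they also cover the other case. When $\alpha>2+\beta$ we redefine
\[
\chi_R:=1,\qquad\tilde\chi_R:=n(n-L)^{-1}\operatorname{sgn}(v_\sigma),\qquad\ell_R:=1,
\]
with $n$ fixed so large that $\la v_\sigma\tilde\chi_R,1\ra>0$. Then $\tilde\chi_R$ and $L\tilde\chi_R$ are bounded, and $\|\wv\|_\beta<\infty$. So in all cases $\tilde\chi_R$ is odd, the bounds of Hypothesis \ref{h3} hold, and
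\begin{equation}\label{eq:ell}
\la v_\sigma\tilde\chi_R,1\ra\asymp\|v_\sigma\chi_R\|_\beta^2\asymp\ell_R^2,\qquad\eta^2\ell_{R_\eta}^2\asymp\Theta(\eta).
\end{equation}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:limit} (convergence)}\label{s:conv}

In this section $\alpha>0$, and we assume Lemmas \ref{lem:S}--\ref{lem:symb}. By Lemma \ref{lem:S}(b), both $h=S_\xi(t)g$ and $h=S^*_\xi(t)g$ satisfy, in integrated form,
\begin{equation}\label{eq:energy}
\tfrac{\rm d}{{\rm d}t}\|h\|^2\le-2\lambda\cV(h).
\end{equation}
We also use the inequalities
\begin{equation}\label{eq:nash}
\|f\|\le\|f\|_{-\beta}\quad(\beta\le0),\qquad\|f\|\lesssim\|f\|_{-\beta}^{\frac\alpha{\alpha+\beta}}\|f\|_{L^\infty}^{\frac\beta{\alpha+\beta}}\quad(\beta>0).
\end{equation}
The second one, familiar from weak Poincar\'e inequalities \cite{RW}, follows by optimising $\|f\|^2\lesssim\rho^\beta\|f\|_{-\beta}^2+\rho^{-\alpha}\|f\|_{L^\infty}^2$ over $\rho\ge1$.

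\subsection{The macroscopic part}
Estimate \eqref{eq:main1} is trivial for $\eta>\eta_0$. For $\eta\le\eta_0$, let $h=S_\xi(t)g$ and $A=m^{-1}\la h,\phi\ra$. Since $L_\xi^*\phi=\omega(\phi-2)$ and $\Pi\phi=1$,
\[
A'+\omega A=2\omega(A-\Pi h),\qquad A-\Pi h=m^{-1}\la h-\Pi h,\phi-1\ra .
\]
Duhamel's formula gives
\begin{equation}\label{eq:duh}
\sup_t|\Pi h(t)-e^{-t\omega}\Pi g|\le4m^{-1}\|\phi-1\|\sup_t\|h(t)-\Pi h(t)\|.
\end{equation}
With \eqref{eq:size}, this bounds the first term in \eqref{eq:main1}. The same argument for $S_\xi^*$ and $\psi$ bounds the second. In particular $\|h-\Pi h\|\lesssim\cE$ when $g=1$, and \eqref{eq:duh} then gives the last estimate in \eqref{eq:main1}.

\subsection{The initial layer}
Let $h=S_\xi(t)(g-\Pi g)$. By \eqref{eq:main1}, $\|\Pi h\|\le C\cE\|g\|$. Hence
\[
y:=\big(\|h\|^2-C^2\cE^2\|g\|^2\big)_+\le\|h-\Pi h\|^2\le\|h-\cP h\|^2 .
\]
Normalise $\|g\|_*=1$. By \eqref{eq:energy} and \eqref{eq:nash}, $y'\le-cy$ if $\beta\le0$, and $y'\le-cy^{1+\beta/\alpha}$ if $\beta>0$. So $y\lesssim(1+t)^{-2a}$, and for every $g$
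\begin{equation}\label{eq:layer}
\|S_\xi(t)g-e^{-t\omega}\Pi g\|\le C\cE\|g\|+C(1+t)^{-a}\|g\|_* .
\end{equation}

\subsection{Small frequencies}
Let $\|g\|_*=1$ and $g_t=S_\xi(t)g-e^{-t\omega}\Pi g$. Then $\|g_t\|_*\le2$ and $g_{2t}=S_\xi(t)g_t+e^{-t\omega}(S_\xi(t)-e^{-t\omega})\Pi g$. By \eqref{eq:layer} and \eqref{eq:main1},
\[
\|g_{2t}\|\le(e^{-t\omega}+C\cE)\|g_t\|+C\cE e^{-t\omega}+C(1+t)^{-a}.
\]
The bracket $B(t)$ in \eqref{eq:main2} satisfies $B(t)\le2^{N+a}B(2t)$. Choose $K$ and $\eta_1$ such that $e^{-K}+C\cE(\eta)\le2^{-N-a-1}$ for $\eta\le\eta_1$. For these $\eta$, the ratio $y(t)=\|g_t\|/B(t)$ satisfies $y(2t)\le\frac12y(t)+C'$ when $t\omega\ge K$. By \eqref{eq:layer} it is bounded when $t\omega\le2K$. So it is bounded for all $t$, uniformly in $\eta\le\eta_1$.

\subsection{Large frequencies}
For $\eta\ge\eta_1$ we use a modified energy as in \cite{DMS}. By density we may take $g$ bounded, with $\|g\|_*=1$. Let $h=S_\xi^*(t)g$, $p_0=\la h,\chi_1\ra$ and $p_1=\eta^{-1}\la h,\tilde\chi_1\ra$. Write $h=\cP h+(h-\cP h)$. Lemma \ref{lem:S}(c) and parity give, with $c_0,c_1>0$ and $\cV=\cV(h)$,
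\[
p_0=c_0\cP h+O(\cV^{\frac12}),\quad p_0'=O(\eta\cV^{\frac12}),\quad p_1=O(\eta^{-1}\cV^{\frac12}),\quad p_1'=ic_1\cP h+O(\cV^{\frac12}).
\]
Thus $\frac{\rm d}{{\rm d}t}\Im(p_1\bar p_0)\ge\frac12c_0c_1|\cP h|^2-C\cV$. For a small fixed $\delta>0$, the quantity $H=\|h\|^2-\delta\Im(p_1\bar p_0)$ is comparable to $\|h\|^2$ and satisfies $H'\le-c\|h\|_{-\beta}^2$. By \eqref{eq:nash}, $\|S_\xi^*(t)g\|\lesssim(1+t)^{-a}$.

If $\beta\le0$, the same bound for $S_\xi$ follows by taking adjoints. If $\beta>0$, duality gives $\|S_\xi(t)\|_{L^2\to L^1}\lesssim(1+t)^{-a}$, whence
\[
\|S_\xi(2t)g\|^2\le\|S_\xi(2t)g\|_{L^1}\lesssim(1+t)^{-a}\|S_\xi(t)g\|.
\]
So $y(t)=(1+t)^a\|S_\xi(t)g\|$ satisfies $y(2t)^2\le Cy(t)$, and is bounded. Since $\omega\gtrsim1$ here, this completes the proof of Theorem \ref{thm:main}.

\subsection{Passing to the limit}
We have $\hat h_\eps(t,\xi)=S_{\eps\xi}(t/\theta)\hat h_0(\xi)$. Under \eqref{eq:crit}, estimate \eqref{eq:layer} shows that $S_{\eps\xi}(t/\theta)g\to e^{-\kappa t|\xi|^\zeta}\Pi g$ uniformly in $t\ge t_0$, for $\xi\ne0$ and bounded $g$. By density this holds for $g\in L^2$. Dominated convergence in $\xi$ gives the first half of (i).

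For the converse, note that $\xi\mapsto\Pi S_\xi(t)1$ is positive definite, by Hypothesis P and Trotter's formula for the truncated semigroups. It is continuous at $0$ by \eqref{eq:main1}. Hence
\[
\varphi_\eps(\xi):=\int_0^1\Pi S_{\eps\xi}(t/\theta)1\dd t=\int_0^1e^{-t\omega(\eps|\xi|)/\theta}\dd t+O(\cE(\eps|\xi|))
\]
is the characteristic function of a probability measure. By the assumed convergence and \eqref{eq:main1}, $\varphi_\eps$ tends locally in measure to the characteristic function $\int_0^1e^{-\kappa t|\xi|^\zeta}\dd t$. The measures therefore converge weakly, and so $\varphi_\eps$ converges at every point. Since $y\mapsto\int_0^1e^{-ty}\dd t$ is strictly decreasing, \eqref{eq:crit} follows.

For (ii), let $T=t/\theta\ge t_0/\theta$. Up to constants, $\cE$ is nondecreasing, $\cE/\Theta$ is nonincreasing, and $\Theta^a\lesssim\cE$. So for $N=1$ the bracket in \eqref{eq:main2} at time $T$ is $O(\cE(\eps))$, uniformly in $\eta$. Moreover
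\[
|e^{-T\omega(\eta)}-e^{-T\kappa\eta^\zeta}|\lesssim\eta^\gamma e^{-cT\eta^\zeta}1_{\eta\le\eta_0}+e^{-cT}\lesssim T^{-\gamma/\zeta}.
\]
Plancherel's theorem gives the first estimate. For \eqref{eq:ss}, take $T=t$ and $N$ large. Integrate the terms depending on $\eta\le\eta_0$ using $\|H_0\|_{L^\infty}$, and the others using $\|H_0\|_{L^2}$.

In case (iii), Lemma \ref{lem:symb} and $\omega\asymp\Theta$ give, for $\rho\le\eps^{-1/2}$,
\[
\frac{\omega(\eps\rho)}{\omega(\eps)}=\rho^2\Big(1+O\Big(\frac{1+|\ln\rho|}{|\ln\eps|}\Big)\Big),\qquad\frac{\omega(\eps\rho)}{\omega(\eps)}\gtrsim\rho^2 .
\]
So the two exponentials differ by at most $Ct\rho^2e^{-ct\rho^2}(1+|\ln\rho|)/|\ln\eps|\lesssim\ln(2+t)/|\ln\eps|$. For larger $\rho$ both are $O(e^{-ct/\eps})$. We conclude as in (ii). \qed

\section{Proof of Lemmas \ref{lem:S} and \ref{lem:mode} (construction of the fluid mode)}\label{s:mode}

\subsection{Two consequences of coercivity}
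Let $G_n=n(n-L)^{-1}$. For $f\in L^2$,
\[
n\Re\la f-G_nf,f\ra=-\Re\la LG_nf,G_nf\ra+n\|f-G_nf\|^2 .
\]
The functional $\cV(f)=\frac12\iint|f-f'|^2\cM_\beta\cM_\beta'$ is convex and lower semicontinuous on $L^2$. Therefore
\begin{equation}\label{eq:yos}
\lambda\cV(f)\le\liminf_{n\to\infty}n\Re\la f-G_nf,f\ra .
\end{equation}
The right-hand side is the same for $L$ and $L^*$, so $L^*$ also satisfies Hypothesis \ref{h2}.

Next let $\alpha>0$, let $g\in\cD(L)$ be real and bounded, and let $T:\R\to\R$ be nondecreasing and $1$-Lipschitz. Both $g-T(g)$ and $T(g)$ are nondecreasing functions of $g$. Up to constants they are superpositions of indicators of the nested sets $\{g>\tau\}$. For nested sets $E,E'$, Hypothesis P gives $\la G_n1_E,1_{E'}\ra\le\min(\int_E\cM,\int_{E'}\cM)=\la1_E,1_{E'}\ra$. Hence $\la(1-G_n)(g-T(g)),T(g)\ra\ge0$, and \eqref{eq:yos} yields
\begin{equation}\label{eq:trunc}
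\lambda\cV(T(g))\le\la-Lg,T(g)\ra .
\end{equation}
The same holds for $L^*$.

\subsection{The semigroup}
Let $V_n=V1_{B_n}$, $f\in L^2\cap L^\infty$ and $u_n=(z-L^*-iV_n)^{-1}f$. Trotter's formula gives $|u_n|\le(z-L^*)^{-1}|f|\le\|f\|_{L^\infty}/z$. The difference $y=u_n-u_{n'}$ solves $(z-L^*-iV_n)y=i(V_n-V_{n'})u_{n'}$. Differentiating $|e^{tL^*}y|\le e^{tL^*}|y|$ at $t=0$ gives Kato's inequality $\Re\la\overline{\operatorname{sgn}y}\,L^*y,\chi_R\ra\le\la|y|,L\chi_R\ra$. Therefore
\[
z\la|y|,\chi_R\ra\le z^{-1}\|f\|_{L^\infty}\big(2\|L\chi_R\|_{L^1}+\|(V_n-V_{n'})\chi_R\|_{L^1}\big).
\]
Since $\|L\chi_R\|_{L^1}\le\|L\chi_R\|_\beta\to0$, the sequence $u_n$ converges to some $u$ in $L^1_{\rm loc}$, and in $L^2$ by domination. The same inequality with $n'=0$ shows that $zu\rightharpoonup f$ as $z\to\infty$, so the limit pseudo-resolvent has dense range. By the Trotter-Kato theorem \cite[Theorem III.4.9]{EN}, the adjoint semigroups converge strongly to a strongly continuous semigroup. We call it $S_\xi^*$.

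Property (a), the inequality $z\|u\|^2+\lambda\cV(u)\le\Re\la f,u\ra$, which is (b), and the identity in (c) hold for the truncated operators and pass to weak limits. If $\alpha>1$, then $V\in L^1$, and $u_n=(z-L^*)^{-1}(f+iV_nu_n)$ passes to the weak limit in $L^1$. As only weak limits are used here, the argument also applies to $L_\xi$. This proves Lemma \ref{lem:S}.

\subsection{Existence of the mode}
For $\delta>0$ let $\phi=2\delta(z+\delta k-L_\xi^*)^{-1}k$. With $\bar k=\sup k$, it is the fixed point of the strict contraction
\[
u\mapsto(z+\delta\bar k-L_\xi^*)^{-1}\big(2\delta k+\delta(\bar k-k)u\big)
\]
of $L^2$. By Lemma \ref{lem:S}(a), iteration from $u=0$ gives
\begin{equation}\label{eq:dom}
|\phi|\le\phi^0:=2\delta(z+\delta k-L^*)^{-1}k\le2 .
\end{equation}
By symmetry $\Re\phi$ is even and $\Im\phi$ is odd. So $b:=\cP\phi$ and $n(\delta):=\la\phi,k\ra$ are real. The function $n$ is continuous and does not depend on $\sigma$. Since $\la k,1\ra=1$, Lemma \ref{lem:S}(b) gives
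\begin{equation}\label{eq:en}
z\|\phi\|^2+\lambda\cV(\phi)\le\delta\la k,2\Re\phi-|\phi|^2\ra\le\delta .
\end{equation}
For $g\in\cD(L)$ with $Vg\in L^1$, Lemma \ref{lem:S}(c) gives
\begin{equation}\label{eq:test}
\la(z+iV-L)g,\phi\ra=\delta\la g,k(2-\phi)\ra .
\end{equation}

\emph{If $n(\delta)\le1$, then $\delta\lesssim\Theta+\Lambda$.} Take $g=\chi_R$, with $R=R_\eta$ if $\alpha>0$ and $R=\min(R_\eta,z^{-1/\beta})$ otherwise. As $R$ is large, the right-hand side of \eqref{eq:test} is at least $\delta/2$. Since $\la(iV-L)\chi_R,1\ra=0$,
\[
\delta/2\le z|\la\chi_R,\phi\ra|+\|(iV-L)\chi_R\|_\beta\cV(\phi)^{1/2}\lesssim\Lambda+(\Theta+\Lambda)^{1/2}\delta^{1/2},
\]
which proves the claim.

\emph{If $n(\delta)\ge1$, then $\delta\gtrsim\Theta+\Lambda$.} We may assume that $\delta$ is small. Then $b\ge1/2$: indeed $b=n(\delta)$ if $\alpha\le0$, and if $\alpha>0$ then $|b-n(\delta)|\lesssim\|\phi-b\|$ is small by \eqref{eq:nash} and \eqref{eq:en}. When $\alpha\le0$, take $R=z^{-1/\beta}$ and use \eqref{eq:en}:
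\[
\Lambda\asymp zm_R\lesssim z\|\phi\|^2+zR^\beta\cV(\phi)\lesssim\delta .
\]
This suffices if $z>R_\eta^{-\beta}$, because then $\Theta\lesssim\Lambda$. It remains to treat the case $z\le R_\eta^{-\beta}$ and $\delta\lesssim\Theta$, for any $\alpha$. With $g=\tilde\chi_R$, identity \eqref{eq:test} and parity give
\begin{equation}\label{eq:odd}
i\eta b\la v_\sigma\tilde\chi_R,1\ra=\la(L-iV-z-\delta k)\tilde\chi_R,\phi-b\ra .
\end{equation}
Take $R=R_\eta$. If $\alpha\le2+\beta$, then $|V|+z+\delta k\lesssim w$ on $B_{2R}$, and so $\|(L-iV-z-\delta k)\tilde\chi_R\|_\beta\lesssim\ell_R$. This bound is clear if $\alpha>2+\beta$. By \eqref{eq:ell},
\begin{equation}\label{eq:Vlow}
\Theta(\eta)\lesssim\cV(\phi),
\end{equation}
and \eqref{eq:en} proves the claim.

By the two claims and the intermediate value theorem, the equation $n(\delta)=1$ has a smallest root $\mu$, and $\mu\asymp\Theta+\Lambda$. From now on $\delta=\mu$. This proves \eqref{eq:modeb}. If $\alpha>0$, then $\Pi\psi=\overline{\Pi\phi}=1$, and \eqref{eq:dom} and \eqref{eq:en} apply to $\psi$ in the same way.

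\subsection{A weak-type estimate}
Let $\alpha>1$, so that $q>1$ and $\omega\lesssim\eta$. Denote by $f^\sharp$ the decreasing rearrangement of $|f|$ on $(0,1)$ with respect to the probability measure $\cM_\beta$. The function $X=\wv^{1+\beta}$ satisfies $X^\sharp(y)\lesssim y^{-1/q}$. We claim that, if $\bar c$ is a median of $\Re\phi$, then
\begin{equation}\label{eq:weak}
(\phi-\bar c)^\sharp(y)\lesssim\min(1,\eta y^{-1/q}).
\end{equation}
We use Stampacchia's truncations \cite{St}. Let $g$ be one of $\pm(\Re\phi-\bar c)$, $\pm\Im\phi$. Then $0$ is a median of $g$, and $|L^*g|\le2|V|+4\omega\lesssim\eta Xw$. For $\tau>0$ let $\mathsf d(\tau)=\int_{g>\tau}\cM_\beta$. Apply \eqref{eq:trunc} with $T(x)=\min((x-\tau)_+,\tau)$:
\[
\tfrac\lambda2\tau^2\mathsf d(2\tau)\lesssim\eta\tau\int_{g>\tau}X\cM_\beta\lesssim\eta\tau\,\mathsf d(\tau)^{1-1/q}.
\]
The number $Y=\sup_\tau(\tau/\eta)^q\mathsf d(\tau)$ is finite because $g$ is bounded. The last inequality gives $Y\lesssim Y^{1-1/q}$, so $Y\lesssim1$. This proves \eqref{eq:weak}. The same proof applies to $\psi$.

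\subsection{Distance to the constants}
Since $\Pi\phi=1$, we have $\|\phi-1\|\le\|\phi-c\|$ for every constant $c$. If $\beta\le0$ or $\alpha<2+\beta$, then \eqref{eq:nash} and \eqref{eq:modeb} give $\|\phi-b\|\lesssim\cE$. If $\beta>0$ and $\alpha>1$, the Hardy-Littlewood inequality and \eqref{eq:weak} give
\begin{equation}\label{eq:HL}
\|\phi-\bar c\|^2=\int w^{-1}|\phi-\bar c|^2\cM_\beta\lesssim\int_0^1y^{-\frac\beta{\alpha+\beta}}\min(1,\eta y^{-1/q})^2\dd y\lesssim\cE^2 .
\end{equation}
These cases cover all $\alpha>0$, and $\psi$ is treated in the same way. This proves \eqref{eq:size}. \qed

\section{Proof of Lemma \ref{lem:symb} (scaling of the fluid symbol)}\label{s:symb}

Here $\alpha\ge2+\beta$, that is, $q\ge2$. By \eqref{eq:weak} and the Hardy-Littlewood inequality, $|\bar c-1|\le\Pi|\phi-\bar c|\lesssim\eta$; for $\beta>0$ this uses $\alpha>1+\beta$. Thus \eqref{eq:weak} holds with $1$ in place of $\bar c$, for both $\phi$ and $\psi$.

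Let $\eta'\in[\eta/2,\eta]$, and let primes refer to the frequency $\eta'\sigma$. In $L^1$ we have
\[
-L^*\bar\phi=-i\eta v_\sigma\bar\phi+\omega(2-\bar\phi),\qquad-L\psi'=-i\eta'v_\sigma\psi'+\omega'(2-\psi').
\]
Integration gives $\omega=i\eta\Pi(v_\sigma\bar\phi)$ and $\omega'=i\eta'\Pi(v_\sigma\psi')$. Now multiply the first equation by $\psi'$ and the second by $\bar\phi$, integrate and subtract. With $I_n=\Pi\big(v_\sigma^n(\psi'-1)(\bar\phi-1)\big)$, we find
\[
(\omega-\omega')(1-I_0)=(\eta-\eta')\Big(\frac\omega\eta+\frac{\omega'}{\eta'}+iI_1\Big).
\]
This is the same as
\begin{equation}\label{eq:two}
\eta\eta'\Big(\frac\omega{\eta^2}-\frac{\omega'}{\eta'^2}\Big)=(\omega-\omega')I_0+i(\eta-\eta')I_1 .
\end{equation}
We have $|I_0|\lesssim\cE^2\lesssim\eta$, and
\[
|I_1|\lesssim\int_0^1y^{-1/q}\min(1,\eta y^{-1/q})^2\dd y\lesssim\eta^{\min(2,q-1)},
\]
with an extra factor $|\ln\eta|$ if $q=3$. So \eqref{eq:two} gives $|\omega/\eta^2-\omega'/\eta'^2|\lesssim\eta^{\min(1,q-2)}$, with the same extra factor. Summing over dyadic scales proves both estimates of the lemma, and $\kappa>0$ because $\omega\asymp\Theta$.

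Finally let $q>2$. Then $F_\eta=\Im\phi/\eta$ is bounded in $L^2(\cM_\beta)\subset L^1$. It satisfies $\omega/\eta^2=\Pi(v_\sigma F_\eta)$ and $-L^*F_\eta=v_\sigma\Re\phi-\omega F_\eta\to v_\sigma$ in $L^1$. Any weak limit $F$ of $F_\eta$ has the stated properties. \qed

\section{Proof of Theorem \ref{thm:inf} (infinite mass)}\label{s:inf}

Now $\beta>0$, $k=w$ and $\cP\phi=1$, so that $\|\phi-1\|_{-\beta}^2\lesssim\mu$.

\subsection{Proof of (i)}
Let $R=R_\eta$ and $R'=z^{-1/\beta}=R|\ln\eta|^{1/\beta}$. Then $\mu\asymp\Theta=R^{-\beta}$ and $m_R\asymp|\ln\eta|$. We first show that
\begin{equation}\label{eq:loglog}
\|\phi-1_{B_R}\|^2\lesssim\ln|\ln\eta| .
\end{equation}
The ball $B_R$ contributes at most $CR^\beta\mu\lesssim1$, and $B_{2R'}\setminus B_R$ at most $C\ln|\ln\eta|$. For the exterior we use \eqref{eq:dom}. Let $c=\cP\phi^0$ and $u=\phi^0-c\chi_{R'}$, so that $\|u\|_{-\beta}\lesssim\cV(\phi^0)^{1/2}+z^{1/2}$. Testing the equation of $\phi^0$ against $u$ gives
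\begin{align*}
z\|u\|^2+\lambda\cV(\phi^0)&\le-zc\la\chi_{R'},u\ra-c\la\phi^0-c,L\chi_{R'}\ra+\mu\la w(2-\phi^0),u\ra\\
&\lesssim z^{1/2}\big(\cV(\phi^0)^{1/2}+z^{1/2}\big),
\end{align*}
because $z\|\chi_{R'}\|_\beta+\|L\chi_{R'}\|_\beta+\mu\lesssim z^{1/2}$. Thus $\|u\|\lesssim1$, and \eqref{eq:loglog} follows.

The bound on $B_R$ also gives $\|\phi\|\ge m_R^{1/2}-C$. By \eqref{eq:modeb} and \eqref{eq:Vlow}, $\mu-zm_R\ge c\Theta-Czm_R^{1/2}\gtrsim\Theta$. Hence $\omega\asymp z$.

Let $h=S_\xi(t)g$, $r=\cP h$ and $A=m_R^{-1}\la h,\phi\ra$. By \eqref{eq:mode},
\begin{gather*}
A'+\omega A=(z+\omega)\big(A-r-\la h-r,w(1-\phi)\ra\big),\\
m_R(A-r)=\la h,\phi-1_{B_R}\ra+\la h-r,1_{B_R}\ra .
\end{gather*}
Put $\epsilon=\|g\|(\ln|\ln\eta|)^{1/2}/|\ln\eta|$. By \eqref{eq:loglog}, $|A(0)-\Pi_Rg|\lesssim\epsilon$ and
\[
|A-r|+\cV(h)^{1/2}\lesssim\epsilon+m_R^{-1}R^{\beta/2}\cV(h)^{1/2}.
\]
By \eqref{eq:energy}, the right-hand side is $O(\epsilon)$ in $L^2((0,T),{\rm d}t/T)$ when $T\ge R^\beta$. Convolution with $(z+\omega)e^{-t\omega}$ is bounded on this space, uniformly in $\eta$ and $T$. Duhamel's formula then shows that $A-e^{-t\omega}\Pi_Rg$ is $O(\epsilon)$ in it, which proves (i).

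\subsection{Proof of (ii)}
Let $\|g\|_\beta=1$, $H=(z-L_\xi)^{-1}g$ and $r=\cP H$. Coercivity gives $\lambda\cV(H)\le\|H\|_{-\beta}$, and so $\cV(H)\lesssim1+|r|$. By \eqref{eq:mode},
\[
\la g,\phi\ra=\mu r+\mu\la H-r,w(1-\phi)\ra .
\]
Hence $|\mu r-\la g,1\ra|\lesssim\mu^{1/2}+\mu^{3/2}(1+|r|)^{1/2}$. It follows that $|r|\lesssim1/\mu$. Both $|\mu r-\la g,1\ra|$ and $\mu\cV(H)^{1/2}$ are then $O(\mu^{1/2})$. \qed

\section{Proof of Corollary \ref{cor:1} for scattering equations}\label{s:scat}

Write $L=\cK-\nu$ with $\cK h(v)=\int\mathsf b(v,v')h(v')\cM(v')\dd v'$. The associated jump semigroup is positive, it is conservative because $\int\nu\cM<\infty$, and $\cD(L)\supset L^1\cap L^1(\cM_\beta)$. By \eqref{eq:scat}, $|\cK f|+|\cK^*f|\lesssim w\|f\|_{-\beta}$. Hence $\|Lf\|_\beta\lesssim\cV(f)^{1/2}$, which implies Hypothesis \ref{h3}.

Let $\alpha<2+\beta$. As in \cite{MMM,Me}, consider $g=\nu/(\nu+z+iV)$. It satisfies $(z+iV-L)g=\cK(1-g)$. So \eqref{eq:test} reads, with $b=\cP\phi\to1$,
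\[
\mu(1+o(1))=b\la\nu(1-g),1\ra+\la1-g,\cK^*(\phi-b)\ra .
\]
The last term is $O(\mu^{1/2}\|1-g\|_{L^1(\cM_\beta)})$. From $|1-g|\lesssim\min(1,(z+|V|)/w)$ we get $\|1-g\|_{-\beta}^2\lesssim\Theta+\Lambda\lesssim\mu$. On every fixed ball, $1-g=O(z+\eta)=o(\mu^{1/2})$. The Cauchy-Schwarz inequality outside a large ball then gives $\|1-g\|_{L^1(\cM_\beta)}=o(\mu^{1/2})$. Under \eqref{eq:scat} alone, we have thus shown
\begin{equation}\label{eq:muS}
\mu\sim\int\Re\frac{\nu(z+iV)}{\nu+z+iV}\,\cM\dd v .
\end{equation}
The real part lies between $0$ and $\min(\nu,z+V^2/\nu)$. Suppose now that $\nu/w\to\nu_0$. For $\alpha\neq0$, the change of variables $v=R_\eps u$ (with $\eps=\eta$ if $\alpha>0$) and dominated convergence give the result, with
\begin{equation}\label{eq:PsiS}
\Psi(p,\xi)=c_{\alpha,\beta}\int_{\R^d}\Re\frac{\nu_0(p+iu\cdot\xi)}{\nu_0+|u|^\beta(p+iu\cdot\xi)}\,\frac{{\rm d}u}{|u|^{d+\alpha}} .
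\end{equation}
For $\alpha=0$, the integral in \eqref{eq:muS} differs from its value at $z=0$ by
\[
z\int\frac{\nu^2\cM\dd v}{(\nu+z+iV)(\nu+iV)}=z\big(m_{R_\eta}+O(\ln|\ln\eta|)\big).
\]
Indeed the fraction multiplying $\cM$ is $1+O((z+|V|)/w)$ on $B_{R_\eta}$, and has modulus at most $\min(1,\nu/z)$. Thus $\mu-zm_{R_\eta}\sim\Psi(0,\sigma)\Theta$, as claimed.

\section{Proof of Corollary \ref{cor:1} for kinetic Fokker-Planck equations}\label{s:fp}

Here $\beta=2$, and $L=\Delta-(d+\alpha)\wv^{-2}v\cdot\nabla$ is a self-adjoint diffusion operator with bounded drift. So Hypothesis P holds. For $\alpha>-2$, Hypothesis \ref{h2} is the Hardy-Poincar\'e inequality. It follows from the Poincar\'e inequality on $B_2$ and the Hardy inequality $\int|f|^2|v|^{-d-\alpha-2}\le\frac4{(\alpha+2)^2}\int|\nabla f|^2|v|^{-d-\alpha}$, valid for $f$ vanishing near $0$. Hypothesis \ref{h3} follows from $|L\chi_R|\lesssim R^{-2}1_{B_{2R}\setminus B_R}$ and $|L\tilde\chi_R|\lesssim\wv1_{B_{2R}}$.

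\subsection{The rescaled profile}
Let $-2<\alpha<4$. We use the rescaled equation of \cite{LP,BM}, but only to build a test function. Fix $p>0$ and $\xi\ne0$ if $\alpha<0$, and $(p,\xi)=(0,\sigma)$ if $\alpha\ge0$. Let $j=3$ if $\alpha>1$, let $j=2$ if $0<\alpha\le1$, and fix $j\in(1+\frac\alpha2,2+\alpha)$ if $\alpha\le0$. With $L_\infty=\Delta-(d+\alpha)|u|^{-2}u\cdot\nabla$, solve
\[
(p+iu\cdot\xi-L_\infty)\Phi=0
\]
in $\{1/n<|u|<n\}$ with boundary value $1$. Kato's inequality gives $|\Phi|\le1$ and $-L_\infty|\Phi-1|\le p+|u||\xi|$. Since $-L_\infty|u|^j=j(2+\alpha-j)|u|^{j-2}$, comparison on $\{1/n<|u|<1\}$ gives $|\Phi-1|\lesssim|u|^j$, uniformly in $n$.

Along a subsequence we obtain a solution $\Phi$ on $\R^d\setminus\{0\}$ with the same bounds. Interior estimates give $|u||\nabla\Phi|+|u|^2|\Delta\Phi|\lesssim|u|^j$ on $B_2$. Caccioppoli's inequality gives $\int_{|u|>1}|\nabla\Phi|^2|u|^{-d-\alpha}<\infty$. Define
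\begin{equation}\label{eq:PsiFP}
\Psi(p,\xi)=c_{\alpha,2}\int_{\R^d}\Big[\big(p\Phi+iu\cdot\xi\,(\Phi-1)\big)\chi+\nabla\Phi\cdot\nabla\chi\Big]\frac{{\rm d}u}{|u|^{d+\alpha}} .
\end{equation}

\subsection{The symbol}
Take the frequency $\eps\xi$, and let $R=\eps^{-1/3}$ and $\Theta=R^{-2-\alpha}$. Set
\[
g(v)=1+(1-\chi(v))(\Phi(v/R)-1),\qquad\mathsf e=(pR^{-2}+iV-L)g .
\]
For $|v|\ge2$ we have $\mathsf e=(d+\alpha)(\wv^{-2}-|v|^{-2})v\cdot\nabla g$. Hence
\begin{equation}\label{eq:res}
|\mathsf e|\lesssim R^{-j}\wv^{j-4}\ \text{ on }B_{2R},\qquad\|\mathsf e\chi_R\|_\beta\lesssim R^{-j},\qquad\|\mathsf e1_{|v|>R}\|_{L^1}\lesssim R^{-2}\Theta .
\end{equation}
Use $g\chi_\rho$ in \eqref{eq:test}, with $\rho\ge2R$. The commutator $2\nabla\chi_\rho\cdot\nabla g+gL\chi_\rho$ has $L^1$ norm $O(\Theta(R/\rho)^{1+\alpha/2})$. If $\alpha\ne0$, then $z=pR^{-2}$. Letting $\rho\to\infty$ we get, for any real constant $c=O(1)$,
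\begin{equation}\label{eq:FPid}
\mu\la g,k(2-\phi)\ra=c\la\mathsf e,\chi_R\ra+\la\mathsf e\chi_R,\phi-c\ra+O(R^{-2}\Theta).
\end{equation}
Integrating by parts and setting $v=Ru$, we find $\la\mathsf e,\chi_R\ra=\Theta(\Psi+o(1))$. With $c=\cP\phi\to1$, the second term is $O(\Theta R^{1+\alpha/2-j})=o(\Theta)$ by \eqref{eq:res}. Thus $\mu\sim\Psi\Theta$.

If $\alpha=0$, take $\rho=z^{-1/2}$ instead. The commutator is $o(\Theta)$, and \eqref{eq:FPid} acquires the additional term $z\la g\chi_\rho,\phi\ra$. Since $\int_{B_R}(|g-1|+|\phi-1|)\cM\lesssim1$, this term equals $z(m_R+O(\ln|\ln\eps|))$. So $\mu-zm_R\sim\Psi\Theta$.

\subsection{The rate}
Let $0<\alpha<4$, so that $\cE=R^{-\alpha/2}$. The left-hand side of \eqref{eq:FPid} is $\mu(1+O(\cE))$, because $\|g-1\|_{L^1}\lesssim R^{-\alpha/2}$. Since $\wv^{-d-\alpha}=|v|^{-d-\alpha}(1+O(|v|^{-2}))$,
\[
\big|\Theta^{-1}\la\mathsf e,\chi_R\ra-\Psi\big|\lesssim\int_{B_2}|u|^{1+j-\alpha-d}\min\big(1,(R|u|)^{-2}\big)\dd u\lesssim R^{\alpha-4}+R^{-2}\ln R .
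\]
If $\alpha\le2$, take $c=\cP\phi=1+O(\cE)$ and note that $R^{1+\alpha/2-j}\le\cE$. If $\alpha>2$, take $c=\bar c$, which is $1+O(\cE)$ by \eqref{eq:HL}. Then $|\mathsf e\chi_R|\lesssim\eps X^{1/3}w$ and $q>4/3$, so \eqref{eq:weak} gives
\[
|\la\mathsf e\chi_R,\phi-\bar c\ra|\lesssim\eps^2\int_0^1y^{-\frac4{3q}}\dd y\lesssim\Theta R^{\alpha-4}.
\]
As $\min(\alpha/2,4-\alpha)<2$, in both cases $\mu=\Psi\Theta(1+O(R^{-\alpha/2}+R^{\alpha-4}))$. \qed

\section{Proof of Corollary \ref{cor:2} (kinetic L\'evy-Fokker-Planck equations)}\label{s:lfp}

Here $L^*=\Delta^s-U\cdot\nabla$. In the integral defining $\Delta^s\cM(v)$ for large $v$, the region $|v'|<|v|/2$ contributes $(C_{d,s}m+o(1))|v|^{-d-2s}$, and the rest is $O(|v|^{-d-\alpha-2s})$. Integrating $\nabla\cdot(U\cM)=-\Delta^s\cM$ over balls, and using $\int\Delta^s\cM=0$, we find
\[
U(v)=\mathbb U(v)\,w(v)\,v,\qquad\mathbb U\text{ smooth, radial and bounded},\qquad\mathbb U\to u_0\text{ at infinity}.
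\]

\subsection{Proof of Hypotheses \ref{h2} and P}
Let $Z$ be the L\'evy process generated by $\Delta^s$. Since $U\cdot v\ge0$ for large $v$, the equation ${\rm d}Y=-U(Y)\dd t+{\rm d}Z$ has a unique global solution, which depends continuously on $Y_0$. So its martingale problem on $C_c^\infty$ is well posed \cite{Ku}. For a well-posed problem, a probability measure that annihilates $L^*g$ for all $g\in C_c^\infty$ is invariant (Echeverr\'ia's theorem, \cite[Theorem 4.9.17]{EK}). This applies to $\cM/m$. The transition semigroup defines $e^{tL^*}$, Hypothesis P holds, and $C_c^\infty\subset\cD(L^*)$.

Let $u=(1-L^*)^{-1}f$ with $f$ real, bounded and continuous. Such $u$ are continuous and span a core. For the stationary process, the martingale $u(Y_t)-u(Y_0)-\int_0^tL^*u(Y_\tau)\dd\tau$ has variance $-2tm^{-1}\la L^*u,u\ra$. This is at least the expected sum of its squared jumps. Therefore
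\[
-2\la L^*u,u\ra\ge C_{d,s}\iint\frac{|u(v)-u(v')|^2}{|v-v'|^{d+2s}}\cM(v)\dd v\dd v'\gtrsim\cV(u).
\]
For the last step, keep only $v\in B_1$, where $|v-v'|^{-d-2s}\gtrsim\cM_\beta(v')$ because $\alpha+\beta=2s$. By \eqref{eq:yos}, coercivity transfers to $L$.

\subsection{Proof of Hypothesis \ref{h3}}
Let $\alpha\le2+\beta$, that is, $s\le1+\beta$. Let $j\in[s,2s)$. Suppose that $f$ is constant outside $B_{2KR}$ and that $|\nabla^nf|\lesssim R^{-j}\wv^{j-n}$ for $n\le2$. Splitting the integral at $|v'-v|=\wv/2$ gives $|\Delta^sf|\lesssim R^{-j}\wv^{j-2s}$. For $|v|\ge4KR$ we also have $|\Delta^sf|\lesssim_KR^d|v|^{-d-2s}$. Hence
\begin{equation}\label{eq:frac}
\|\Delta^sf\|_\beta^2\lesssim_KR^{-2j}+R^{-2s-2\alpha}\ln(1+R).
\end{equation}
Apply this with $j=s$ to $f=\chi_R-1$ and to $f=R^{-1-\beta}\tilde\chi_R$. Together with $R^{1+\beta-s}\lesssim\ell_R$ and $|U|\lesssim w|v|$, this proves Hypothesis \ref{h3} for $L^*$.

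\subsection{The symbol}
Let $s<1+\beta$ and $R=R_\eta$, so that $\Theta=R^{-2s}$. Fix $K\ge1$ and set
\[
F=\frac{v_\sigma\wv^\beta}{(1+\beta)u_0},\qquad g=e^{i\eta F}\chi_{KR}.
\]
For large $v$, $F$ is the distance covered while friction slows a particle down from velocity $v$. The same response function underlies \cite{KP}. We have $U\cdot\nabla F=(1+\epsilon(v))v_\sigma$, where $\epsilon$ is radial, bounded and tends to $0$ at infinity. Lemma \ref{lem:S}(c) for $\psi$ gives
\[
\mu(1+o(1))=\omega\la g,2-\psi\ra=\big\la-\Delta^sg+i\epsilon Vg+e^{i\eta F}U\cdot\nabla\chi_{KR},\psi\big\ra .
\]
The third term is $O(K^{-2s}\Theta)$. Let $b=\cP\psi\to1$. By parity, the second term is bounded by
\[
\eta\|\epsilon v_\sigma\chi_{KR}\|_\beta\,\|e^{-i\eta F}\psi-b\|_{-\beta}=o(\Theta^{1/2})\,O(\Theta^{1/2}).
\]
Next, \eqref{eq:frac} applies to $f=g-1$ with some $j>s$, so $\la\Delta^sg,\psi-b\ra=o(\Theta)$. Finally, since $2(1+\beta)>2s$, dominated convergence gives
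\[
\frac{\la-\Delta^sg,1\ra}\Theta=\frac1\Theta\int(1-\Re g)\Delta^s\cM\dd v\to mC_{d,s}\int\Big(1-\chi_K(u)\cos\frac{u_\sigma|u|^\beta}{(1+\beta)u_0}\Big)\frac{{\rm d}u}{|u|^{d+2s}} .
\]
Let $K\to\infty$. The substitution $y=|u|^\beta u$ turns $|u|^{-d-2s}\dd u$ into $(1+\beta)^{-1}|y|^{-d-\zeta}\dd y$, and $C_{d,\zeta/2}\int(1-\cos y_\sigma)|y|^{-d-\zeta}\dd y=1$. This gives $\omega\sim\kappa\eta^\zeta$ with the stated $\kappa$. \qed

\section{Proof of Proposition \ref{prop:opt} (optimality and counterexamples)}\label{s:opt}

\subsection{The rate}
Since $\phi-1=2\omega\int_0^\infty e^{-t\omega}(1-\Pi)S_\xi^*(t)1\dd t$, it suffices to show that $\|\phi-1\|\gtrsim\cE$.

Let $\beta\ge0$, $\alpha<2+\beta$ and $R=KR_\eta$. For fixed $K$ we have $\omega R^\beta\to0$, so \eqref{eq:odd} gives $\eta|\la v_\sigma\tilde\chi_R,\phi\ra|\le C\ell_R\Theta^{1/2}$ for small $\eta$, with $C$ independent of $K$. On the other hand $\eta\ell_R=K^{(2+\beta-\alpha)/2}\Theta^{1/2}$. For $K$ large, \eqref{eq:ell} then gives $|\la v_\sigma\tilde\chi_R,\phi-1\ra|\gtrsim R^{2+\beta-\alpha}$. As $\|v_\sigma\tilde\chi_R\|\lesssim R^{2+\beta-\alpha/2}$, we get $\|\phi-1\|\gtrsim R^{-\alpha/2}\asymp\cE$.

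If $\beta\ge0$ or $\alpha>2+\beta$, consider $L_0h=w(\cP h-h)$. Then $\phi=(2\omega+wb)/(\omega+w-iV)$, so $|\Im\phi|\gtrsim|V|/w$ on $B_{R_\eta}$. Integration gives $\|\Im\phi\|\gtrsim\cE$.

If $\beta<0$ and $\alpha\le2+\beta$, let $B$ be the centred ball with $\int_B\cM_\beta=1/2$. Let $\tau$ be a radial involution which preserves $\cM_\beta$ and exchanges $B$ with its complement. The symmetric jump operator $Lh=L_0h+w(h\circ\tau-h)$ satisfies all the hypotheses, because $\|Lf\|_\beta\lesssim\cV(f)^{1/2}$. On $B$, equation \eqref{eq:mode} reads $\phi\circ\tau-b=2(\phi-b)+O(\eta+\omega)$, and $\eta+\omega=o(\Theta^{1/2})$. Hence
\[
\cV(\phi)=5\int_B|\phi-b|^2\cM_\beta+o(\Theta),\qquad0=\cP(\phi-b)=3\int_B(\phi-b)\cM_\beta+o(\Theta^{1/2}).
\]
By \eqref{eq:Vlow}, the distance in $L^2(B)$ from $\phi$ to the constants is at least $c\Theta^{1/2}=c\cE$.

\subsection{An operator without a fractional limit}
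Take $\nu=w(1+\epsilon\cos(\tau\ln\wv))$ with $0<\epsilon<1$, and $\mathsf b(v,v')=\nu(v)\nu(v')/\la\nu,1\ra$. Hypothesis \ref{h2} and \eqref{eq:scat} hold. By \eqref{eq:muS}, $\mu=\eta^\zeta(Q(\ln R_\eta)+o(1))$, where
\[
Q(y)=c_{\alpha,\beta}\int G\big(1+\epsilon\cos(\tau y+\tau\ln|u|),\,u_\sigma|u|^\beta\big)\frac{{\rm d}u}{|u|^{d+\alpha+\beta}},\qquad G(n,x)=\frac{nx^2}{n^2+x^2}.
\]
The function $Q$ is positive and periodic, so \eqref{eq:crit} would force it to be constant. Its derivative in $\epsilon$ at $\epsilon=0$ is
\[
c_{\alpha,\beta}\Re\Big(e^{i\tau y}\int\partial_nG(1,u_\sigma|u|^\beta)\,|u|^{i\tau-d-\alpha-\beta}\dd u\Big),\qquad\partial_nG(1,x)=\frac{x^2(x^2-1)}{(1+x^2)^2}.
\]
The integral is the Fourier transform of an integrable function of $\ln|u|$, and that function is negative for $|u|<1$. So the integral is nonzero for some $\tau\ne0$. For this $\tau$ and small $\epsilon$, $Q$ is not constant.

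\subsection{An operator without positivity}
Let $R$ run through a rapidly increasing sequence, and set
\[
\eta=R^{-1-\beta},\quad z=R^{-\alpha-\beta},\quad R'=z^{-1/\beta},\quad E=\{R\le|v|\le2R\},\quad E'=\{R'\le|v|\le2R'\},
\]
all these shells being disjoint. Let $g_0=w/(w+iV)$. Let $f_0$ be the unit vector of $L^2(E)$ proportional to $\Re g_0$ minus its mean on $E$. Then $\la g_0,f_0\ra\asymp R^{-\alpha/2}$. In $L^2(E')$ choose real unit vectors $f_1$ and $f_3$ with disjoint supports, with $f_1$ even and of mean zero, and $f_3$ odd. Let $f_2=vf_1/\|vf_1\|$. Define
\[
Jf_0=\gamma_0f_1,\quad Jf_1=-\gamma_0f_0,\quad Jf_2=\gamma_1f_3,\quad Jf_3=-\gamma_1f_2,\qquad\gamma_0=R^{-\frac\alpha2-\beta},\quad\gamma_1=(R'/z)^2,
\]
for each $R$, and $J=0$ on the orthogonal complement of all these vectors. Then $J$ is skew-adjoint, commutes with $v\mapsto-v$, and $J1=0$. So $L=L_0+J$ satisfies Hypothesis \ref{h2}. The semigroup $S_\xi$ is well defined, because $J-iV$ is skew-adjoint and $L_0$ is bounded.

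We check Hypothesis \ref{h3}. The product $\la\chi_\rho,f_0\ra$ vanishes unless $\rho\asymp R$. In that case it contributes $O(\gamma_0R^{-\alpha/2}R'^{\beta/2})=O(\rho^{-(\alpha+\beta)/2})$ to $\|J\chi_\rho\|_\beta$. The product $\la\chi_\rho,f_1\ra$ vanishes unless $\rho\asymp R'$. The restrictions of all $\chi_\rho$ and $\tilde\chi_\rho$ to $E'$ form a compact subset of $L^2(E')$. Choosing $f_1$ and $f_3$ rapidly oscillating, we can therefore make their products with $f_1,f_2,f_3$ as small as we wish, uniformly in $\rho$. Hypothesis \ref{h3} then holds.

Suppose that $\sup_t\|S_\xi(t)1-e^{-t\omega}\|\to0$ along the sequence, with $0\le\omega\lesssim z$. Then $u=z(z-L_\xi)^{-1}1$ satisfies $\|u-c\|\to0$, where $c=z/(z+\omega)\gtrsim1$, and
\begin{equation}\label{eq:cex}
(z+w+iV-J)u=z+w\cP u .
\end{equation}
In particular $\la u,f_1\ra\to0$. On $E$ we have $Ju=-\gamma_0\la u,f_1\ra f_0$, $z/w\to0$ and $\gamma_0/w\asymp R^{-\alpha/2}$. So $u=cg_0+o(R^{-\alpha/2})$ in $L^2(E)$, and $|\la u,f_0\ra|\asymp R^{-\alpha/2}$.

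Now test \eqref{eq:cex} against $f=f_1-i\eta\|vf_1\|\gamma_1^{-1}f_3$. This function has mean zero, and $(z-iV+J)f=zf_1-\gamma_0f_0+O(z^2)$ in $L^2$. Since $w\lesssim z$ on $E'$, we obtain $\gamma_0\la u,f_0\ra=o(z)$, that is, $\la u,f_0\ra=o(R^{-\alpha/2})$. This is a contradiction. By Theorem \ref{thm:main}, $L$ does not satisfy Hypothesis P. \qed

\begin{thebibliography}{99}
\bibitem{BDL} E. Bouin, J. Dolbeault, L. Lafleche, \emph{Fractional hypocoercivity}, Comm. Math. Phys. 390 (2022); arXiv:1911.11020.
\bibitem{BKM} E. Bouin, L. Kanzler, C. Mouhot, \emph{Quantitative fluid approximation in fractional regimes of transport equations with more invariants}, arXiv:2405.05943.
\bibitem{BM} E. Bouin, C. Mouhot, \emph{Quantitative fluid approximation in transport theory: a unified approach}, Probab. Math. Phys. 3 (2022); arXiv:2011.07836.
\bibitem{CMT} J. A. Ca\~nizo, S. Mischler, N. Tassi, \emph{Self-similarity and diffusive limits for linear kinetic equations: a Wild sum approach}, arXiv:2605.24685.
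\bibitem{CeMT} L. Cesbron, A. Mellet, K. Trivisa, \emph{Anomalous transport of particles in plasma physics}, Appl. Math. Lett. 25 (2012).
\bibitem{D} D. Dechicha, \emph{On the spectral problem and fractional diffusion limit for Fokker-Planck with(-out) drift and for a general heavy tail equilibrium}, arXiv:2412.00865.
\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.
\bibitem{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.
\bibitem{FT} N. Fournier, C. Tardif, \emph{Anomalous diffusion for multi-dimensional critical kinetic Fokker-Planck equations}, Ann. Probab. 48 (2020); arXiv:1812.06806.
\bibitem{JK} M. Jara, T. Komorowski, \emph{Non-Markovian limits of additive functionals of Markov processes}, arXiv:0905.2163.
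\bibitem{JKO} M. Jara, T. Komorowski, S. Olla, \emph{Limit theorems for additive functionals of a Markov chain}, Ann. Appl. Probab. 19 (2009).
\bibitem{KP} A. Kulik, I. Pavlyukevich, \emph{Non-Gaussian limit theorem for non-linear Langevin equations driven by L\'evy noise}, arXiv:1707.01958.
\bibitem{Ku} T. G. Kurtz, \emph{Equivalence of stochastic equations and martingale problems}, in Stochastic Analysis 2010, Springer, 2011.
\bibitem{LP} G. Lebeau, M. Puel, \emph{Diffusion approximation for Fokker Planck with heavy tail equilibria: a spectral method in dimension 1}, Comm. Math. Phys. 366 (2019).
\bibitem{Me} A. Mellet, \emph{Fractional diffusion limit for collisional kinetic equations: a moments method}, Indiana Univ. Math. J. 59 (2010).
\bibitem{MMM} A. Mellet, S. Mischler, C. Mouhot, \emph{Fractional diffusion limit for collisional kinetic equations}, Arch. Ration. Mech. Anal. 199 (2011), 493--525.
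\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups}, J. Funct. Anal. 185 (2001).
\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965).
\end{thebibliography}

\end{document}
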